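\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\tr{\mathrm{tr}}
\def\R{\mathcal{R}}
\def\A{\mathcal{A}}
\def\p{\partial}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}

\begin{document}

\title{Uniqueness of Ricci flow on collapsed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, a complete Ricci flow with curvature at most $C(1+d^2)/t$ is determined by its initial metric. For three-manifolds with non-negative Ricci curvature, we show that an initial volume ratio $v$ forces $|\Rm|\leq Cv^{-2}t^{-1}$. As an application, such a manifold is the initial metric of at most one complete Ricci flow if its volume growth is at least quadratic. This requires no curvature bound on the flows and no lower bound on the volume of unit balls.
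\end{abstract}

\maketitle

\section{Introduction}

Uniqueness of the Ricci flow on closed manifolds goes back to Hamilton \cite{H82}. On complete non-compact manifolds it was proved by Chen-Zhu \cite{CZ} for solutions of bounded curvature. Kotschwar \cite{K} allowed the curvature to grow like $(1+d^2)t^{-\delta}$ with $\delta<1/2$, provided that the metrics stay uniformly equivalent and satisfy a volume growth bound. More recently, Lee \cite{L25} treated the scaling invariant bound $|\Rm|\leq\a t^{-1}$ with $\a$ constant; see also \cite{FLS} for singular initial data. In low dimensions one can hope to assume nothing about the flow except completeness. This was achieved by Topping \cite{T} on surfaces, and by Chen \cite{C} for three-dimensional initial metrics of bounded non-negative sectional curvature.

On the other hand, a complete three-manifold with $\Ric\geq0$ can have unbounded curvature and can collapse at infinity. Ricci flows from such metrics are constructed in \cite{CW,Lai,CM}, and it is natural to ask whether a complete flow is unique. The estimates of Simon \cite{S}, Hochard \cite{Ho} and Simon-Topping \cite{ST} give $|\Rm|\leq C(v)t^{-1}$ where the volume ratio is at least $v$, so \cite{L25} applies in the non-collapsed case. In the collapsed case there are two obstacles. The function $C(v)$ comes from an argument by contradiction and is not explicit. Moreover, the known uniqueness theorems do not allow the coefficient of $t^{-1}$ to be unbounded in space.

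We address both points. Throughout, a \textit{complete Ricci flow} is a smooth solution on $M\times[0,T]$ all of whose time slices are complete. We write $d_t$, $B_t(x,r)$ and $V_t(x,r)$ for the distance, the balls and their volumes at time $t$, and $\R$ for the scalar curvature. Our first result holds in all dimensions.

\begin{thm}\label{thm:general}
Let $g(t)$ and $\tilde g(t)$, $t\in[0,T]$, be complete Ricci flows on $M^n$ with $g(0)=\tilde g(0)$. Suppose that for some $p\in M$ and $\Theta>0$, each of them satisfies
$$|\Rm(x,t)|\leq\Theta\,\frac{1+d_t(p,x)^2}{t}\qquad\text{on }M\times(0,T].$$
Then $g(t)=\tilde g(t)$ for all $t\in[0,T]$.
\end{thm}

This is a Tychonoff type theorem which extends \cite{CZ,L25}. Compared with \cite{K}, it reaches the exponent $\delta=1$ and needs neither equivalence of the metrics nor a volume bound. The main technical result is the following effective estimate.

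\begin{thm}\label{thm:estimate}
There are universal constants $c,C>0$ with the following property. Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on a non-compact three-manifold with $\Ric(g(0))\geq0$. If $V_0(x,r)\geq vr^3$ for some $x$ and $v,r>0$, then for $0<t\leq\min\{T,cvr^2\}$,
\begin{enumerate}
\item[(a)] $V_t(x,r)\geq cvr^3$;
\item[(b)] $|\Rm(g(t))|\leq Cv^{-2}t^{-1}$ on $B_t(x,r)$.
\end{enumerate}
\end{thm}

As an application, we obtain uniqueness with no assumption on the curvature of the flows.

\begin{thm}\label{thm:main}
Let $(M^3,g_0)$ be complete and non-compact with $\Ric\geq0$, and let $p\in M$. Let $g(t)$ and $\tilde g(t)$, $t\in[0,T]$, be complete Ricci flows starting from $g_0$.
\begin{enumerate}
\item[(a)] If $\limsup_{r\to\infty}r^{-2}V_0(p,r)>0$, then $g(t)=\tilde g(t)$ on $[0,T]$.
\item[(b)] More generally, if
$$\kappa:=\limsup_{r\to\infty}\ \inf_{x\in B_0(p,r^2)}\frac{V_0(x,r)}{r}>0,$$
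then $g(t)=\tilde g(t)$ for $t\leq\min\{T,c,c\kappa^2\}$, where $c>0$ is universal.
\end{enumerate}
\end{thm}

Part (a) covers every non-parabolic three-manifold with $\Ric\geq0$, since these satisfy $r^{-2}V_0(p,r)\to\infty$ by \cite{LY}. Part (b) asks that the linear volume growth of Calabi and Yau holds uniformly over centers in $B_0(p,r^2)$, along some sequence of radii.

\begin{rem}
We do not prove uniqueness for all three-manifolds with $\Ric\geq0$. We know no example with $\kappa=0$, but we cannot exclude one. Flows from narrow cones suggest that Theorem~\ref{thm:estimate}(b) holds with $v^{-1}$ in place of $v^{-2}$. By the argument in Section~\ref{sec:proofs}, this would give short-time uniqueness with no volume hypothesis.
\end{rem}

The method comes from the work of Lee \cite{L23} on Kato-type curvature bounds, which builds on Bamler-Cabezas-Rivas-Wilking \cite{BCW}. There, the negative part $\varphi$ of the curvature with respect to a cone satisfies $(\p_t-\Delta)\varphi\leq\R\varphi+C\varphi^2$. The term $\R\varphi$ is cancelled by the change of the volume form, so that integral information on $\varphi$ can take the place of a point-wise bound. We apply this principle to a different tensor,
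$$h=\nabla^2u-\e\,\big(g+2(t-s)\Ric\big),$$
where $u$ solves the heat equation and is strictly $2$-convex at time $s$. The integral estimate keeps $h$ almost $2$-non-negative for a time far longer than the curvature scale, and this bounds $\R$ from above. The comparison is modelled on Tso's use of the support function \cite{Tso}. Our volume estimate uses the Gauss-Bonnet theorem on a least area surface, in the spirit of \cite{AB,MN}. The idea of controlling volume loss by Petrunin's theorem \cite{Pet} is from \cite{CW}. That theorem fails under $\Ric\geq0$ alone \cite{HZ,Xu}, and we use it only below the scale $\sqrt t$.

\section{Volume growth and implications}

In this section $(N^3,g)$ is complete and non-compact with $\Ric\geq0$. We write $|\Omega|$ for volume, $P(\Omega)$ for perimeter, and $E_r$ for the open $r$-neighborhood of a closed set $E$. Up to the end of Section~\ref{sec:volume}, $c$ and $C$ denote positive universal constants.

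\begin{lma}\label{lma:static}
Let $\Omega$ have finite perimeter.
\begin{enumerate}
\item[(i)] If $\Omega$ is bounded, then $|\Omega\cap B(x,r)|\leq2rP(\Omega)$.
\item[(ii)] If $\Omega\subset B(x,r)$, then $|\Omega|^{2/3}\leq CrV(x,r)^{-1/3}P(\Omega)$.
\item[(iii)] If $E$ or $N\setminus\Omega$ is bounded, then $P(\Omega\cup E_r)\leq P(\Omega)+3r^{-1}|E_r\setminus\Omega|$.
\end{enumerate}
\end{lma}

\begin{proof}
For (i), let $\mathsf b$ be a subharmonic Busemann function with $\mathsf b(x)=0$. Let $\zeta$ increase linearly from $0$ to $1$ on $[-r,r]$ and be constant elsewhere. The field $\zeta(\mathsf b)\nabla\mathsf b$ has length at most $1$. Its distributional divergence is non-negative, and is at least $1/(2r)$ on $B(x,r)$. This gives (i). Part (ii) is the local isoperimetric inequality, see \cite[Theorem 1.1]{DWZ}.

For (iii), let $X=\nabla d_E^2/(2r)$, so that $\mathrm{div}X\leq3/r$ weakly. Let $f:N\to[0,1]$ be Lipschitz, and equal to $1$ outside a compact set if $E$ is unbounded. Put $\chi=\min\{1,(r-d_E)_+/\delta\}$ and $\phi=(\chi-f)_+$. On $\{\phi>0\}$ we have $|X|\leq1$ and
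$$(1-\delta/r)|\nabla\chi|\leq-\langle\nabla\chi,X\rangle\leq|\nabla f|-\langle\nabla\phi,X\rangle.$$
Hence $(1-\delta/r)\int|\nabla\max\{f,\chi\}|\leq\int|\nabla f|+3r^{-1}\int\phi$. Let $\delta\to0$, and then let $f\to\mathbf 1_\Omega$ with $\int|\nabla f|\to P(\Omega)$.
\end{proof}

For a symmetric $2$-tensor $h$, let $\tr_2h$ be the sum of its two smallest eigenvalues. The next Proposition produces a strictly $2$-convex function from volume growth. Its constants do not depend on how collapsed $N$ is.

\begin{prop}\label{prop:convex}
There are universal constants $\Lambda\geq10$ and $c_0>0$ such that the following holds. If $\sec\geq-b^{-2}$ and $V(x,\Lambda b)\geq\frac19\Lambda^2V(x,b)$, then there is a smooth function $u_0$, constant outside a compact set, with
$$|\nabla u_0|\leq1\ \text{ on }N,\qquad\tr_2\nabla^2u_0\geq4c_0/b\ \text{ on }B(x,b).$$
\end{prop}

\begin{proof}
We first construct a mean convex domain. Put $\rho=\Lambda b$ and $\mu=1/(4\rho)$. By Lemma~\ref{lma:static}(i),
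\begin{equation}\label{eq:cheeger}
\mu|\Omega'|\leq\tfrac12P(\Omega')\qquad\text{for all }\Omega'\subset B(x,\rho).
\end{equation}
Choose a smooth function $\omega$ with $\mu\leq\omega\leq\mu+2/b$, equal to $\mu+2/b$ on $B(x,2b)$ and to $\mu$ outside $B(x,3b)$. Let $\Omega$ minimize $P(\Omega)-\int_\Omega\omega$ among subsets of $B(x,\rho)$. By Lemma~\ref{lma:static}(iii), $\Omega\supset B(x,2b)$. Comparison with the empty set and \eqref{eq:cheeger} give $P(\Omega)\leq4V(x,3b)/b$. Therefore
$$|\Omega|\leq C\Lambda V(x,b)\leq C\Lambda^{-1}V(x,\rho).$$

Let $m(r)=|\Omega\setminus B(x,r)|$. For almost every $r\in(3b,\rho)$, comparison with $\Omega\cap B(x,r)$ gives $P(\Omega\setminus B(x,r))\leq-2m'+\mu m$. By \eqref{eq:cheeger} the left side is then at most $-4m'$. Lemma~\ref{lma:static}(ii) yields $(m^{1/3})'\leq-cV(x,\rho)^{1/3}/\rho$ while $m>0$. So $m$ vanishes at a radius $3b+C\Lambda^{-1/3}\rho$, which is less than $\rho/2$ once $\Lambda$ is fixed large. The constraint is thus inactive, and $\p\Omega$ is a smooth surface of mean curvature $\omega\geq\mu$.

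Let $\varrho=d(\cdot,N\setminus\Omega)\leq2\rho$ and $u=\frac b4e^{-4\varrho/b}$. The function $u$ is $1$-Lipschitz and constant outside $\Omega$. On $\{\varrho>b/2\}$, which contains $\overline{B(x,b)}$, Hessian comparison shows that $\varrho$ is semi-concave with $\nabla^2\varrho\leq3/b$. Since $\Ric\geq0$, we also have $\Delta\varrho\leq-\mu$ off the cut locus of $\p\Omega$. So at almost every point of this set the eigenvalues of $\nabla^2u$ are
$$e^{-4\varrho/b}\,(4/b,\ k_1,\ k_2),\qquad k_1,k_2\geq-3/b,\qquad k_1+k_2\geq\mu.$$
Hence $\tr_2\nabla^2u\geq e^{-8\Lambda}\mu$ there, and the singular part of $\nabla^2u$ is non-negative. The Riemannian convolution of Greene-Wu \cite{GW} preserves this lower bound and the Lipschitz bound up to arbitrarily small errors, see \cite{Wu}. We take $u_0$ to be one half of such a smoothing.
\end{proof}

\section{Ricci flow and curvature estimates}

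We will use the distance estimates of Perelman \cite[Lemma 8.3]{P}, which hold in any dimension. If $\Ric\leq(n-1)\lambda^{-2}$ on $B_t(x,\lambda)$, then $(\p_t-\Delta)d_t(x,\cdot)\geq-\b/\lambda$ outside this ball, in the barrier sense. If the same bound also holds on $B_t(y,\lambda)$, then
\begin{equation}\label{eq:dist}
\p_td_t(x,y)\geq-\b/\lambda.
\end{equation}
Here $\b=\b(n)\geq1$.

In this section and the next, $g(t)$ is a complete Ricci flow on a non-compact three-manifold $M$ with $\Ric(g(0))\geq0$. By Chen-Xu-Zhang \cite{CXZ}, every such flow satisfies $\Ric(g(t))\geq0$. In particular $|\Rm|\leq C\R$, the metrics decrease in $t$, and balls about a fixed point increase in $t$.

\begin{lma}\label{lma:basic}
We have $\sec(g(t))\geq-1/(4t)$. Moreover, if $u_0$ is smooth, constant outside a compact set, and $|\nabla u_0|_{g(s)}\leq1$, then there is a smooth solution of $(\p_t-\Delta)u=0$ on $M\times[s,T]$ with $u(s)=u_0$ and $|\nabla u|\leq1$.
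\end{lma}

\begin{proof}
We use the cutoff of \cite{C}. Fix $p$. There is $\ell_0$ such that $(\p_t-\Delta)d_t(p,\cdot)\geq-\ell_0$ outside $B_t(p,1)$. For large $\rho$, a standard cutoff function of $(d_t+\ell_0t)/\rho$ is a compactly supported $\psi$ with $(\p_t-\Delta)\psi\leq C\rho^{-2}$ and $|\nabla\psi|^2\leq C\rho^{-2}\psi$.

Let $\nu_1\leq\nu_2\leq\nu_3$ be twice the principal sectional curvatures, so that $(\p_t-\Delta)\nu_1\geq\nu_1^2+\nu_2\nu_3$ in the barrier sense. Where $\nu_1<0$, the condition $\Ric\geq0$ gives $\nu_3\geq\nu_2\geq-\nu_1$. So $\ell=(\nu_1)_-$ satisfies $(\p_t-\Delta)\ell\leq-2\ell^2$. At a maximum of $t\psi\ell$ we get $t\psi\ell\leq\frac12+CT\rho^{-2}$. Let $\rho\to\infty$.

A bounded solution $u$ is obtained by exhaustion. Since $(\p_t-\Delta)|\nabla u|^2=-2|\nabla^2u|^2$, the function $\psi^2|\nabla u|^2+C\rho^{-2}u^2$ is a subsolution of the heat equation for suitable $C$. Apply the maximum principle and let $\rho\to\infty$.
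\end{proof}

The next Lemma is the analogue for our tensor of the evolution inequality used in \cite{BCW,L23}. It is essential that the coefficient of $\R\varphi$ is one.

\begin{lma}\label{lma:cone}
Let $u$ solve the heat equation on $M\times[s,T]$, let $\e>0$, and put $h=\nabla^2u-\e(g+2(t-s)\Ric)$. Then $\varphi=(\tr_2h)_-$ satisfies $(\p_t-\Delta)\varphi\leq\R\varphi$ in the sense of barriers, and hence of distributions.
\end{lma}

\begin{proof}
Both $\nabla^2u$ and $\Ric$ solve the Lichnerowicz heat equation \cite[Chapter 2]{CLN}. In an evolving orthonormal frame it reads $(D_t-\Delta)h_{ij}=2R_{ikjl}h_{kl}$, and $g+2(t-s)\Ric$ is then also a solution. Consider a point where $\varphi>0$. Diagonalize $h$ there with $h_1\leq h_2\leq h_3$, and let $K_{12}$ be the sectional curvature of $e_1\wedge e_2$. Since $h_3\geq-\varphi/2$ and $\Ric_{33}\geq0$,
\begin{align*}
(D_t-\Delta)(h_{11}+h_{22})&=2K_{12}(h_1+h_2)+2\Ric_{33}h_3\\
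&\geq-(2K_{12}+\Ric_{33})\varphi\ \geq\ -\R\varphi.
\end{align*}
A parallel extension of the frame gives the required lower barrier for $\varphi$.
\end{proof}

We localize by the following integral form of the maximum principle. It involves no upper bound on the curvature.

\begin{prop}\label{prop:MP}
Let $K\geq1$, $a\geq13K$ and $t-s=Ka$. Let $\varphi\geq0$ be locally Lipschitz on $M\times[s,t]$ with $(\p_\tau-\Delta)\varphi\leq\R\varphi$ weakly. If $\varphi(\cdot,s)=0$ on $B_t(x,a)$, then
$$\int_{B_t(x,1)}\varphi\,dV_t\leq Ce^{-a/(12K)}\int_s^t\int_{B_t(x,a)}\varphi\,dV_\tau\,d\tau.$$
\end{prop}

\begin{proof}
Let $\varrho(\cdot,\tau)$ be the $g(\tau)$-distance to the fixed set $M\setminus B_t(x,a)$. Then $\p_\tau\varrho\leq0$, and $\Delta\varrho\leq2/\varrho$ weakly on $\{\varrho>0\}$. Fix a smooth non-decreasing $f$ with $f=0$ on $[0,1]$ and $f(z)=e^z$ for $z\geq2$. Put $\mu=1/(6K)$ and $\psi=e^{-3\mu^2(\tau-s)}f(\mu\varrho)$. Then $\psi$ is supported in $B_t(x,a)$, and
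$$(\p_\tau+\Delta)\psi\leq\mu^2e^{-3\mu^2(\tau-s)}(f''+2f'-3f)\leq C.$$
Since $\p_\tau dV_\tau=-\R\,dV_\tau$, we obtain
$$\frac{d}{d\tau}\int\varphi\psi\,dV_\tau\leq C\int_{B_t(x,a)}\varphi\,dV_\tau.$$
The integral $\int\varphi\psi\,dV_\tau$ vanishes at $\tau=s$. On $B_t(x,1)$ at time $t$ we have $\varrho\geq a-1$, so that $\psi\geq e^{a/(12K)-1}$.
\end{proof}

We now come to the main step. It replaces the blow-up argument of \cite{S,ST}.

\begin{prop}\label{prop:key}
There is a universal $L_0\geq2$ such that, for $v\in(0,1]$ and $L=L_0/v$, no point $(x,t)$ satisfies all of the following:
\begin{enumerate}
\item[(a)] $t\geq L^2$ and $\R(x,t)=1$;
\item[(b)] $\R\leq4$ on $B_t(x,L)\times[t-L,t]$;
\item[(c)] $V_t(x,L)\geq vL^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $(x,t)$ is such a point. Let $s\in[t-L/2,t-1]$, and let $u$ solve the heat equation on $M\times[s,t]$ with $|\nabla u|\leq1$. By (b) and the interior estimates of Bernstein and Shi \cite{Shi}, there is a universal $C_1$ such that on $B_t(x,L/2)$,
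\begin{equation}\label{eq:bern}
|\nabla^2u|(\cdot,\tau)\leq C_1\big(1+(\tau-s)^{-1/2}\big),\qquad\big(|\nabla^3u|+|\nabla\Ric|\big)(\cdot,t)\leq C_1.
\end{equation}
Let $\Lambda,c_0$ be as in Proposition~\ref{prop:convex} and put $K=1+(2C_1+1)/c_0$. We will choose a large universal constant $W$, and then take $L_0$ large compared with $W$.

By (c) and volume comparison, $r^{-2}V_t(x,r)\geq vr$ for $r\leq L$. Let $\Lambda a$ be the smallest radius at which $r^{-2}V_t(x,r)=\Lambda W$. Writing $V=V_t(x,a)$, we have
\begin{equation}\label{eq:scale}
V_t(x,\Lambda a)\geq\Lambda^2V,\qquad V\geq Wa^2,\qquad W/5\leq a\leq WL/L_0.
\end{equation}
Put $s=t-Ka$. For large $L_0$, every radius and time interval used below is at most $L/2$.

\textit{Step 1. Distances at scale $a$ change little on $[s,t]$.}
Let $U=B_t(x,10\Lambda a)$. By (b) and \eqref{eq:dist}, $U\subset B_\tau(x,Na)$ for $\tau\in[s,t]$, where $N=10\Lambda+CK$. By (a) and Lemma~\ref{lma:basic}, $\sec(g(\tau))\geq-(Na)^{-2}$ for these $\tau$. Petrunin \cite{Pet} proved that on a complete three-manifold with $\sec\geq-\rho^{-2}$, the integral of $\R$ over a ball of radius $\rho$ is at most $C\rho$. With $J=dV_s/dV_t\geq1$, this gives
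\begin{equation}\label{eq:loss}
\int_U(J-1)\,dV_t=\int_s^t\int_U\R\,dV_\tau\,d\tau\leq CNKa^2\leq\eta V,
\end{equation}
where $\eta=CNK/W$ is as small as we wish.

Let $y\in B_t(x,\Lambda a)$, and put $X=B_s(x,a/8)$ and $Y=B_s(y,a/8)$. Both sets lie in $B_t(x,2\Lambda a)$. By volume comparison at time $s$, their $g(s)$-volumes are at least $(16N)^{-3}V$. By \eqref{eq:loss}, their $g(t)$-volumes are at least half of this. The segment inequality \cite[Theorem 2.11]{CC} at time $t$ now gives $x'\in X$ and $y'\in Y$, joined by a minimizing $g(t)$-geodesic $\gamma$, such that
$$\int_\gamma(J-1)\leq C\Lambda N^3\eta\,a\leq a/2.$$
Since $g(s)\geq g(t)$, we have $g(s)\leq J^2g(t)$. Hence $d_s(x',y')\leq d_t(x',y')+a/2$, and so $d_s(x,y)\leq d_t(x,y)+a$.

Put $b=2a$. We have shown that $B_t(x,a)\subset B_s(x,b)$ and $B_t(x,\Lambda a)\subset B_s(x,\Lambda b)$. With \eqref{eq:scale} and \eqref{eq:loss}, it follows that
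$$V_s(x,\Lambda b)\geq\Lambda^2V,\qquad V_s(x,b)\leq V_t(x,2a)+\eta V\leq9V.$$

\textit{Step 2. The comparison tensor.}
Proposition~\ref{prop:convex} applies to $g(s)$ and gives $u_0$. Let $u$ be the solution from Lemma~\ref{lma:basic}, and define $h$ and $\varphi$ as in Lemma~\ref{lma:cone} with $\e=c_0/a$. Then $\varphi(\cdot,s)=0$ on $B_t(x,a)$. At the point $(x,t)$, \eqref{eq:bern} gives
$$-\tfrac32\varphi\leq\tr\,h=\Delta u-\frac{c_0}{a}(3+2Ka)\leq4C_1-2c_0K\leq-2.$$
So $\varphi(x,t)\geq1$. By \eqref{eq:bern}, $\varphi(\cdot,t)$ is $C$-Lipschitz on $B_t(x,1)$. Volume comparison then gives
\begin{equation}\label{eq:lower}
\int_{B_t(x,1)}\varphi\,dV_t\geq cV_t(x,1).
\end{equation}

On the other hand, $\varphi\leq C(1+(\tau-s)^{-1/2})$ on $B_t(x,a)$ by (b) and \eqref{eq:bern}. By \eqref{eq:loss}, this set has $g(\tau)$-volume at most $2V\leq2a^3V_t(x,1)$. Proposition~\ref{prop:MP} yields
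$$\int_{B_t(x,1)}\varphi\,dV_t\leq Ca^4e^{-a/(12K)}V_t(x,1).$$
Since $a\geq W/5$, this contradicts \eqref{eq:lower} when $W$ is large.
\end{proof}

\section{Volume non-collapsing along flow}\label{sec:volume}

To use Proposition~\ref{prop:key}, we need a volume lower bound at positive times that is linear in the initial one. We obtain it from the least area of a surface enclosing a ball.

Fix $x\in M$ and $b>0$. Choose a smooth compact domain containing $B_T(x,10b)$ whose complement has no bounded component, and let $F$ be the closure of this complement. By the splitting theorem, $F$ has at most two components. For $\sigma\in[-b,b]$, define
$$\A(\sigma,\tau)=\inf\big\{P_{g(\tau)}(\Omega):\ B_\tau(x,2b+\sigma)\subset\Omega,\ \ \Omega\cap F^\tau_{2b-\sigma}=\emptyset\big\},$$
where $F^\tau_r$ is the $r$-neighborhood of $F$ at time $\tau$. We call $B_\tau(x,2b+\sigma)$ and $F^\tau_{2b-\sigma}$ the obstacles. They are at distance at least $6b$ from each other.

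\begin{lma}\label{lma:reg}
The function $\A$ is lower semi-continuous. The infimum is attained by a domain whose boundary $\Sigma$ is a closed $C^{1,1}$ surface with $\chi(\Sigma)\leq6$.
\end{lma}

\begin{proof}
All competitors lie in a fixed compact set. Semi-continuity and the existence of a minimizer $\Omega$ therefore follow from compactness in $BV$.

Let $\Omega'$ differ from $\Omega$ only in a small ball. We can make $\Omega'$ admissible by adding the inner obstacle or removing the outer one. Lemma~\ref{lma:static}(iii) then gives
$$P(\Omega)\leq P(\Omega')+3b^{-1}|\Omega\triangle\Omega'|.$$
By the regularity theory for almost minimizers \cite{Mag}, $\Sigma$ is a $C^{1,\a}$ surface with bounded mean curvature, and it is smooth and minimal away from the obstacles. Locally it is the graph of a function $f\in W^{2,q}$, for all $q<\infty$. This function solves a uniformly elliptic equation $a^{ij}f_{ij}=f_0$ with H\"older coefficients and bounded $f_0$. Off the contact set, $f_0$ agrees with a function that is H\"older continuous on the whole chart.

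We recall the usual argument for the $C^{1,1}$ bound. Each obstacle is a union of balls, so at a contact point $y_0$ the surface is touched from one side by a geodesic ball of a fixed small radius. Let $l$ be the tangent affine function at $y_0$. For one choice of sign, $C'|y-y_0|^2\pm(f-l)$ is non-negative and vanishes at $y_0$, with $C'$ independent of $y_0$. The Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} gives $|f-l|\leq C''|y-y_0|^2$. This bounds $D^2f$ almost everywhere on the contact set. At a point at distance $\delta$ from the contact set, the Schauder estimate for $f-l$ on the ball of radius $\delta$ bounds $D^2f$. So $\Sigma$ is $C^{1,1}$.

By minimality, every component of $\Omega$ or of its complement meets an obstacle. So $\Omega$ is connected, and its complement has at most two components. Form the graph with these components as vertices and the components of $\Sigma$ as edges. The group $\pi_1(M)$ surjects onto the fundamental group of this graph. By Milnor's theorem \cite{Mi}, $\pi_1(M)$ has no free subgroup of rank two. Hence the graph has at most three edges, and $\chi(\Sigma)\leq6$.
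\end{proof}

\begin{prop}\label{prop:volume}
For $0\leq t\leq\min\{T,b^2\}$, we have
$$V_t(x,b)\geq cV_0(x,b)-Cbt.$$
\end{prop}

\begin{proof}
Put $m=V_0(x,b)/(2b)$. By Lemma~\ref{lma:static}(i), $\A(\cdot,0)\geq m$. Let
$$\psi(\sigma,\tau)=m\,e^{-\pi^2\tau/(4b^2)}\cos\frac{\pi\sigma}{2b}-25\pi\tau,$$
so that $\psi_\tau=\psi_{\sigma\sigma}-25\pi$. We claim that $\A\geq\psi$ on $[-b,b]\times[0,t]$. Otherwise $\A-\psi$ has a negative minimum at some $(\sigma_0,\tau_0)$ with $|\sigma_0|<b$ and $\tau_0>0$. Let $\Omega$ and $\Sigma$ be the minimizer there.

For small $|\varsigma|$, the parallel surface $\Sigma_\varsigma$ at signed distance $\varsigma$ bounds a competitor for $(\sigma_0+\varsigma,\tau_0)$. Since distances decrease in time, $\Omega$ is also a competitor for $(\sigma_0,\tau)$ when $\tau<\tau_0$. Therefore, at $\varsigma=0$ and $\tau=\tau_0$,
$$\p_\varsigma^2|\Sigma_\varsigma|\geq\psi_{\sigma\sigma},\qquad\p_\tau|\Sigma|_{g(\tau)}\leq\psi_\tau.$$
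The second variation formula, the Gauss equation and the Gauss-Bonnet theorem all hold for $C^{1,1}$ surfaces. They give
\begin{align*}
\p_\varsigma^2|\Sigma_\varsigma|&=\int_\Sigma\big(H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)\big)\\
&=4\pi\chi(\Sigma)-\int_\Sigma\big(\R-\Ric(\nu,\nu)\big)=4\pi\chi(\Sigma)+\p_\tau|\Sigma|_{g(\tau)}.
\end{align*}
Hence $\psi_{\sigma\sigma}\leq24\pi+\psi_\tau$, which is false. This proves the claim.

By the co-area formula, some ball about $x$ of radius in $(2b,3b)$ has perimeter at most $V_t(x,3b)/b$. So
$$27V_t(x,b)/b\geq\A(0,t)\geq e^{-\pi^2/4}m-25\pi t,$$
which completes the proof.
\end{proof}

\section{Local stability of Ricci flow}

In this section the dimension is arbitrary, and $c,C$ depend only on $n$. We show that under the bound $|\Rm|\leq\a t^{-1}$, the region where two flows are close shrinks by at most $C\sqrt{\a t}$. We apply Kotschwar's energy method \cite{K} on one curvature time scale at a time.

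\begin{prop}\label{prop:local}
There is $c_n>0$ such that the following holds. Let $g(t),\tilde g(t)$, $t\in[0,T]$, be complete Ricci flows on $M^n$ with $g(0)=\tilde g(0)$, and let $\a\geq1$. Suppose each flow satisfies $|\Rm|\leq\a t^{-1}$ on its own ball $B_t(p,r)$ for all $t\in(0,T]$. Then for $0<t\leq\min\{T,c_nr^2/\a\}$,
$$|g(t)-\tilde g(t)|_{g(t)}\leq\exp\big(-c_nr\sqrt{\a/t}\,\big)\qquad\text{on }B_{g(t)}(p,c_nr).$$
\end{prop}

\begin{proof}
Norms, balls and derivatives refer to $g$ unless marked with a tilde. Put $h=g-\tilde g$, $A=\nabla-\tilde\nabla$, $S=\Rm-\widetilde{\Rm}$ and $D=\nabla\Rm-\tilde\nabla\widetilde{\Rm}$, with curvatures viewed as $(3,1)$-tensors. Consider a region where the two metrics are uniformly equivalent, and where both curvatures and their first derivatives are bounded. There, by \cite[Section 2]{K} and the evolution of the connection,
\begin{equation}\label{eq:system}
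\begin{split}
&|\p_th|\leq C|S|,\qquad|\p_tA|\leq C(|h|+|D|),\qquad|D|\leq|\nabla S|+C|A|,\\
&|(\p_t-\Delta)S-\mathrm{div}\,U|\leq C(|h|+|A|+|S|),\qquad|U|\leq C(|h|+|A|),
\end{split}
\end{equation}
for a certain tensor $U$.

\textit{The induction.} Fix $t_*\leq\min\{T,c_nr^2/\a\}$, a number $\delta\in(0,1]$ and a large integer $J$. For $0\leq j\leq J$, put $t_j=(1+\a^{-1})^{j-J}t_*$ and $\lambda_j=\sqrt{t_j/\a}$. Then
$$t_{j+1}-t_j=\lambda_j^2,\qquad\lambda_j\leq\lambda_{j+1}\leq\sqrt2\lambda_j,\qquad\sum_j\lambda_j\leq4\sqrt{\a t_*}.$$
We will fix a small $\theta(n)$, then a large $\Gamma(n)$, and finally $c_n$. Let $\rho_0=\theta r$ and $\rho_{j+1}=\rho_j-(\Gamma+\b)\lambda_j$. For small $c_n$ we have $\rho_J\geq\theta r/2$. Define
$$\Omega_j=B_{t_j}(p,\rho_j),\qquad\xi_j=\rho_j-d_{t_j}(p,\cdot),\qquad m_j=e^{-\xi_j/\lambda_j}+\delta e^{-\Gamma(J-j)}.$$
On $\Omega_{j+1}$, \eqref{eq:dist} gives $\xi_j\geq\xi_{j+1}+\Gamma\lambda_j$, and hence
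\begin{equation}\label{eq:gain}
m_{j+1}\geq e^\Gamma m_j.
\end{equation}
At time $t_j$, put
$$E_j(x)=\fint_{B_{t_j}(x,\lambda_j)}\big(|h|^2+\lambda_j^2|A|^2+\lambda_j^4|S|^2\big),\qquad\Phi_j=|h|+\lambda_j|A|.$$
Let $\gamma=1/(n+2)$, and define $\e$ by $(2\e)^\gamma=1/2$. We claim that if $J$ is large, then for every $j$,
\begin{equation}\label{eq:ind}
E_j\leq\e m_j\quad\text{and}\quad\Phi_j\leq(\e m_j)^\gamma\qquad\text{on }\Omega_j.
\end{equation}

The equation determines all time derivatives of a flow at $t=0$. So $h$, $A$ and $S$ vanish to infinite order at $t=0$, uniformly on compact sets. Since $m_0\geq\delta(t_0/t_*)^{\Gamma/\log(1+1/\a)}$, the claim holds for $j=0$ when $J$ is large.

\textit{The energy estimate.} Assume \eqref{eq:ind} for some $j<J$, and rescale so that $\lambda_j=1$. As $m_j\leq2$, we have $|h|+|A|\leq1/2$ on $\Omega_j$ at time $t_j$. Thus $\Omega_j\subset B_{\tilde g(t_j)}(p,2\theta r)$. During $[t_j,t_j+1]$ both curvatures are at most $1$ on the respective $r$-balls, so lengths there change by a bounded factor. For small $\theta$, the set $\Omega_j$ therefore stays in both balls of radius $r/2$. By Shi's estimates \cite{Shi}, the first two derivatives of both curvatures are bounded on $\Omega_j\times[t_j,t_j+1]$. On this set all the metrics are uniformly equivalent, \eqref{eq:system} holds, and
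$$e:=|h|^2+|A|^2+|S|^2\leq C.$$

Let $x\in\Omega_{j+1}$. Put $\varrho=\xi_j(x)\geq\Gamma$, $d=d_{t_j}(x,\cdot)$, $V=V_{t_j}(x,1)$ and
$$\phi=\big(e^{-nd}-e^{-n(\varrho-1)}\big)_+.$$
The function $\phi$ is supported in $B_{t_j}(x,\varrho)\subset\Omega_j$, and $|\nabla\phi|\leq C(\phi+e^{-n\varrho})$. By volume comparison, $V_{t_j}(x,l)\leq Ce^{(n-1)l}V$ for $l\leq\varrho$. From \eqref{eq:system} and integration by parts,
\begin{align*}
\frac{d}{dt}\int e\phi^2+\int|\nabla S|^2\phi^2&\leq C\int e\,(\phi^2+|\nabla\phi|^2)\\
&\leq C\int e\phi^2+Ce^{-2\varrho}V.
\end{align*}
Note that $m_j(y)\leq e^{d(y)}m_j(x)$. At time $t_j$, Fubini's theorem and volume doubling give
$$\int e\phi^2\leq C\int_{B_{t_j}(x,\varrho)}E_j\,e^{-2nd}\leq C\e m_j(x)V.$$
If $e^{-\Gamma}\leq\e$, then also $e^{-2\varrho}\leq\e m_j(x)$. By Gronwall's inequality,
\begin{equation}\label{eq:energy}
\sup_{t\in[t_j,t_j+1]}\int e\phi^2+\int_{t_j}^{t_j+1}\!\!\int|\nabla S|^2\phi^2\leq C\e m_j(x)V,
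\end{equation}
with $C$ independent of $\Gamma$. For large $\Gamma$ we have $\phi\geq c$ on $B_t(x,\sqrt2)$ throughout the interval. Hence $E_{j+1}(x)\leq C\e m_j(x)$.

\textit{The point-wise estimate.} If a tensor $Z$ satisfies $|Z|+|\nabla Z|\leq C$ on $B_t(x,1)$, then volume comparison gives
$$|Z|(x)\leq C\Big(\fint_{B_t(x,1)}|Z|^2\Big)^\gamma.$$
Since $|A|\leq C$, this applies to $S$ and $D$. With \eqref{eq:energy} and Jensen's inequality, we obtain
$$\int_{t_j}^{t_j+1}(|S|+|D|)(x,t)\,dt\leq C(\e m_j(x))^\gamma.$$
Integrating the first line of \eqref{eq:system} at $x$ gives $\Phi_{j+1}(x)\leq C(\e m_j(x))^\gamma$. By \eqref{eq:gain}, both inequalities in \eqref{eq:ind} hold for $j+1$ once $\Gamma$ is fixed large.

On $B_{t_*}(p,\theta r/4)$ we have $\xi_J\geq\theta r/4$. The Proposition follows from \eqref{eq:ind} with $j=J$ by letting $\delta\to0$.
\end{proof}

\section{Uniqueness on complete manifolds}\label{sec:proofs}

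\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\Theta\geq1$. For $r\geq1$, Proposition~\ref{prop:local} applies with $\a=2\Theta r^2$. Letting $r\to\infty$ gives $g(t)=\tilde g(t)$ for $t\leq c_n/(2\Theta)$. The hypothesis is preserved when the initial time is moved forward, so finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Since $v\leq4\pi/3$, part (a) follows from Proposition~\ref{prop:volume} with $b=r$. By volume comparison, there is $v'=c'v\leq1$, with $c'$ universal, such that
\begin{equation}\label{eq:ratio}
V_\tau(y,\rho)\geq v'\rho^3\qquad\text{whenever }d_\tau(x,y)\leq2r,\ \rho\leq r,\ \tau\leq\min\{T,cvr^2\}.
\end{equation}
Let $L=L_0/v'$, and let $\b'\geq1$ be a universal constant such that $\p_\tau d_\tau(y,z)\geq-\b'$ when $\R\leq4$ on the unit balls about $y$ and $z$. For (b), it suffices to rule out a point with
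$$t_0\leq\min\{T,cvr^2\},\qquad d_{t_0}(x,x_0)<r,\qquad Q_0:=\R(x_0,t_0)>(10\b'L)^2/t_0.$$

We use Perelman's point-picking \cite[Section 10]{P}. Given $(x_i,t_i)$ with $Q_i=\R(x_i,t_i)$, consider the points $(y,\tau)$ with
$$t_i-LQ_i^{-1}\leq\tau\leq t_i,\qquad d_\tau(x,y)\leq d_{t_i}(x,x_i)+3\b'LQ_i^{-1/2}.$$
If one of them has $\R>4Q_i$, call it $(x_{i+1},t_{i+1})$. Since $t_0\leq r^2$, summing geometric series gives $t_i\geq t_0/2$ and $d_{t_i}(x,x_i)\leq2r$. The points stay in a compact set, so the process stops at some $(\bar x,t)$.

Rescale so that $\R(\bar x,t)=1$. Then $t\geq L^2$, and the rescaled radius $r$ is at least $L$. Moreover $\R\leq4$ on $B_\tau(x,d_t(x,\bar x)+3\b'L)$ for $\tau\in[t-L,t]$. By the choice of $\b'$ and continuity, each $y\in B_t(\bar x,L)$ satisfies $d_\tau(x,y)\leq d_t(x,\bar x)+2\b'L$ for these $\tau$. So $\R\leq4$ on $B_t(\bar x,L)\times[t-L,t]$. Together with \eqref{eq:ratio}, this contradicts Proposition~\ref{prop:key}.
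\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (b). Let $\kappa'=\min\{1,\kappa/2\}$. There are $\rho_k\to\infty$ such that $V_0(x,\sqrt{\rho_k})\geq\kappa'\sqrt{\rho_k}$ for all $x\in B_0(p,\rho_k)$. Apply Theorem~\ref{thm:estimate} at each such $x$, with $r=\sqrt{\rho_k}$ and $v=\kappa'/\rho_k$. For $t\leq\min\{T,c\kappa'\}$, both flows satisfy
$$|\Rm|\leq\a_kt^{-1}\quad\text{on }B_0(p,\rho_k),\qquad\a_k=C\rho_k^2/\kappa'^2.$$
The shrinking balls lemma \cite[Corollary 3.3]{ST} gives $B_t(p,\rho_k-C\sqrt{\a_kt})\subset B_0(p,\rho_k)$. So for $t\leq c\kappa'^2$, with a smaller $c$, each flow satisfies this curvature bound on its own ball $B_t(p,\rho_k/2)$. Proposition~\ref{prop:local} now applies on a time interval of length $c\kappa'^2$, which does not depend on $k$. Letting $k\to\infty$ proves (b).

For (a), choose $\rho_k\to\infty$ and $\kappa_0>0$ with $V_0(p,\rho_k)\geq\kappa_0\rho_k^2$. For $x\in B_0(p,\rho_k)$, volume comparison gives $V_0(x,\sqrt{\rho_k})\geq\frac18\kappa_0\sqrt{\rho_k}$. So the hypothesis of (a) implies that of (b). Let $t_1$ be the largest time such that the flows agree on $[0,t_1]$. By Proposition~\ref{prop:volume},
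$$V_{t_1}(p,\rho_k)\geq c\kappa_0\rho_k^2-CT\rho_k$$
for large $k$, so $g(t_1)$ again satisfies the hypothesis of (a). If $t_1<T$, then part (b), applied from time $t_1$, contradicts the choice of $t_1$. Hence $t_1=T$.
\end{proof}

\end{document}
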